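# Perfect graphs and Koszul toric rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the class of graphs with no odd holes, no antiholes and no odd prisms. Ohsugi, Shibata and Tsuchiya conjectured that the toric ring of the stable set polytope of a perfect graph is quadratic exactly when the graph belongs to $\mathcal A$. We prove the stronger statement that this ring is Koszul, over every field, for every graph in $\mathcal A$. Thus quadratic generation and Koszulness coincide for perfect graphs, and both are characterized by forbidden induced subgraphs.

## Introduction

A *hole* is an induced cycle of length at least $5$, and an *antihole* is its complement. A *prism* (or *stretcher*) consists of two triangles $a_1a_2a_3$, $b_1b_2b_3$ and three disjoint paths $R_j$ from $a_j$ to $b_j$, with no other edges. It is *odd* or *even* if all three paths have odd or even length, respectively. Let $\mathcal A$ be the class of graphs having no odd hole, no antihole and no odd prism as an induced subgraph. These graphs are perfect by the Strong Perfect Graph Theorem [2].

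Everett and Reed conjectured that $\mathcal A$ is the class of perfectly contractile graphs. Maffray and Trotignon [7] confirmed this for graphs with no prism. In general it is false: Ohsugi and Tsuchiya [12] recently found noncomplete graphs in $\mathcal A$ with no even pair.

Let $K$ be a field. The *toric ring of the stable set polytope* of a graph $G$ is
$$K[G]=K\Big[\,s\prod_{v\in \sigma}t_v \;:\; \sigma\text{ is a stable set of }G\,\Big],$$
graded by the exponent of $s$. Its defining toric ideal is denoted by $I_G$. The ring is *Koszul* if $\operatorname{Tor}^{K[G]}_r(K,K)_k=0$ whenever $r\ne k$. A quadratic Gröbner basis implies Koszulness, which in turn implies quadratic generation. The following was proposed in [10].

**Conjecture 0.1.** For a perfect graph $G$, the ideal $I_G$ is generated by quadratic binomials if and only if $G\in\mathcal A$.

Necessity is proved in [10]. Sufficiency is proved there for Meyniel graphs, and, with a quadratic Gröbner basis, for perfectly orderable graphs and clique separable graphs. Ohsugi and Tsuchiya [11] proved it for weakly chordal graphs. They also showed that Conjecture 0.1 would follow from the Everett–Reed conjecture, a route now closed by [12].

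Our main result settles the conjecture together with its analogue for all higher syzygies of $K$.

**Theorem 0.2.** *Let $G$ be a perfect graph and $K$ any field. The following are equivalent:*

1. *$G$ has no even antihole and no odd prism;*
2. *$I_G$ is generated by quadratic binomials;*
3. *$K[G]$ is Koszul.*

In particular, $K[G]$ is Koszul for every perfectly contractile graph, and also for the graphs of [12]. Since $\mathcal A$ can be recognized in polynomial time [8], so can the perfect graphs with Koszul toric ring. Perfection cannot be dropped, since the antihole of length $7$ has a quadratic toric ring that is not Koszul [9].

The proof shows that, in a minimal counterexample, every nonlinear syzygy comes from graphs in $\mathcal A$ with more edges. Sections 1 and 2 give operations that preserve $\mathcal A$. Section 3 proves a decomposition theorem, using the hyperprisms of [2], which were applied to square-free graphs in $\mathcal A$ by Maffray [6]. Section 4 develops the homological tools, and Section 5 proves Theorem 0.2.

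## 1. Operations preserving the class $\mathcal A$

In this section we study when a vertex can be added to a graph in $\mathcal A$.

All paths are induced, and we identify induced subgraphs with their vertex sets. Two disjoint sets are *complete* (*anticomplete*) to each other if all (no) edges between them are present. The words *anticonnected* and *anticomponent* refer to the complement. We write $\Gamma(T)$ for the set of vertices complete to $T$.

In a graph with no odd hole, the three paths of a prism have the same parity. Such a graph also has no *pyramid*, that is, a triangle joined to a vertex by three otherwise disjoint paths, at most one of length $1$, with no other edges.

Call odd holes, antiholes and odd prisms *forbidden*. The antihole of length $6$ is an odd prism. Let $\Phi$ be forbidden, let $v\in\Phi$, and let $X,X'\subset\Phi$ be nonempty and complete to each other. Then:

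- **(F1)** $N_\Phi(v)$ is anticonnected and has at least two vertices.
- **(F2)** No vertex other than $v$ is complete to $N_\Phi(v)$.
- **(F3)** $\Phi-(X\cup X')$ is connected or empty.
- **(F4)** If $v\in X$ and $N_\Phi(v)\subset X\cup X'$, then $X=\{v\}$.

The first three follow by inspection, and (F4) follows from (F1) and (F2). In particular, $\Phi-N[v]$ is connected, and every neighbor of $v$ has a neighbor in it. Forbidden graphs have no twins, so adding adjacent or nonadjacent twins preserves $\mathcal A$. In a hole or prism, $N_\Phi(v)$ is the union of two anticomplete cliques, the *sides* of $v$.

A *marker* for $N\subset V(G)$ is a new vertex with neighborhood $N$. A family $\mathcal N$ of sets is *admissible* in $G$ if adding pairwise nonadjacent markers for its members gives a graph in $\mathcal A$. A set $N$ is admissible if $\{N\}$ is.

We use the following consequence of the Roussel–Rubio lemma.

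**Proposition 1.1** ([7, Lemma 2.2]). *Let $G\in\mathcal A$ and let $T$ be anticonnected. Every odd path of length at least $3$ in $G-T$ with both ends in $\Gamma(T)$ has an interior vertex in $\Gamma(T)$.*

**Lemma 1.2.** *Let $\Phi$ be an odd prism and $z\in\Phi$, and suppose that $\Phi-z$ is an induced subgraph of $G\in\mathcal A$. If $t\in G-\Phi$ is complete to $N_\Phi(z)$, then $t$ has at least two neighbors other than $z$ in each triangle of $\Phi$.*

*Proof.* This is clear for a triangle containing $z$. So let $z\in R_1-b_1$ and consider $b_1b_2b_3$. If the first and last neighbors of $t$ along $b_2R_2a_2a_3R_3b_3$ are distinct and not consecutive, then the assertion holds, since otherwise there is a pyramid with apex $t$.

If $t$ has no neighbor in $R_2\cup R_3$, or exactly the neighbors $a_2,a_3$, then $G$ has an odd prism containing $R_2,R_3,t$. In the remaining cases $z\neq a_1$. If $t$ has exactly one neighbor in $R_2\cup R_3$, that neighbor is the apex of a pyramid.

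Finally, suppose its neighbors there are two consecutive vertices of $R_2$, at distances $p$ from $a_2$ and $q$ from $b_2$ respectively, so that $p+q$ is even. Let $\alpha,\beta$ be the lengths of the paths from $t$ to $a_1,b_1$ through $R_1-z$. Three holes containing $R_3$ show that $\alpha+\beta$ is odd and that $p+\beta$ and $q+\alpha$ are even. This is impossible. ∎

The next result says that $\mathcal A$ is closed under co-contraction in the sense of Kim [5].

**Proposition 1.3.** *If $G\in\mathcal A$ and $T$ is nonempty and anticonnected, then $\Gamma(T)$ is admissible.*

*Proof.* For $|T|=1$ the marker is a twin. In general, choose $t\in T$ with $T-t$ anticonnected, and add a marker $t'$ for $\Gamma(T-t)$ by induction. It is nonadjacent to $t$, so we may assume $T=\{t,t'\}$.

Suppose a marker $z$ for $\Gamma(T)$ lies in a forbidden graph $\Phi$. By (F2), $\Phi$ avoids $T$. By Proposition 1.1, it is not an odd hole. It is not an antihole, since replacing $z$ by one or both of $t,t'$ would give an antihole of $G$.

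So $\Phi$ is an odd prism with more than six vertices. By Lemma 1.2, both triangles meet $N_\Phi(z)$. As the paths are odd, we may assume $z=a_1$ and $R_1=a_1b_1$. We may also assume that, among $b_2,b_3$, the vertex $t$ is adjacent only to $b_2$ and $t'$ only to $b_3$. One of $a_2,a_3$ is anticomplete to $\{b_2,b_3\}$, and it forms a $5$-hole with $tb_2b_3t'$. ∎

**Lemma 1.4.** *Let $T$ be complete to $C$, and let $\mathcal N$ be an admissible family of subsets of $T\cup C$. Then the family of all sets $(N\cap T)\cup(N'\cap C)$ with $N,N'\in\mathcal N\cup\{\emptyset\}$ is admissible.*

*Proof.* Suppose a forbidden graph $\Phi$ contains a new marker $z$. By (F1) we may assume $N_\Phi(z)\subset T$. Then $\Phi\cap C=\emptyset$ by (F2). Hence every marker in $\Phi$ can be replaced by a copy of a marker for a member of $\mathcal N$, a contradiction. ∎

**Lemma 1.5.** *Let $\Phi$ be forbidden, and let $N_\Phi(z)=N_1\cup N_2$. Suppose that reducing the neighborhood of $z$ to either $N_j$ gives a graph in $\mathcal A$. If $\Phi$ is a hole or prism, then $N_1,N_2$ are the sides of $z$. Otherwise, $N_1\setminus N_2$ is neither complete nor anticomplete to $N_2\setminus N_1$.*

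*Proof.* Both $N_j$ are proper subsets, which settles the case $\deg z=2$. If $z=a_1$ in a prism, then keeping its neighbor in $R_1$ and exactly one of $a_2,a_3$ creates an odd hole. This settles prisms.

In an antihole of length at least $7$, the set $N_\Phi(z)$ is a path $y_1\cdots y_m$ of the complement, with $m\ge4$. If $N_j$ contained two consecutive $y$'s, a maximal run of them would give an antihole. Hence $N_1$ and $N_2$ alternate. Now $y_1$ is adjacent to $y_4$ but not to $y_2$. ∎

**Lemma 1.6.** *Let $\Phi$ be forbidden, with $\Phi-z$ an induced subgraph of $G\in\mathcal A$. Let $Z\subset V(G)\setminus N_\Phi(z)$ be connected. Suppose that every vertex of $N_\Phi(z)$ has a neighbor in $Z$, and that every path with ends in $N_\Phi(z)$ and nonempty interior in $Z$ is even. For $Z'\subset Z$, obtain $\Phi(Z')$ from $\Phi$ by deleting the edges from $z$ to vertices with no neighbor in $Z'$.*

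(a) *Suppose $|Z|\geq2$ and $\Phi(Z')\in\mathcal A$ for all connected $Z'\subsetneq Z$. Then $\Phi$ is a hole or prism, and $Z$ is an even path. Its two ends are complete to the two sides of $z$ respectively, and there are no other edges between $Z$ and $N_\Phi(z)$.*

(b) *$Z$ meets, or has a neighbor in, $\Phi-N[z]$.*

*Proof.* (a) Choose distinct $w_1,w_2$ with $Z-w_j$ connected, and a path $Z'$ between them in $Z$. Let $P_j$ consist of the vertices of $N_\Phi(z)$ whose only neighbor in $Z$ is $w_j$. If $Z'$ is odd, then $P_1$ is complete to $P_2$ by hypothesis. If $Z'$ is even, then they are anticomplete, as there is no odd hole. Lemma 1.5, applied to $\Phi(Z-w_1)$ and $\Phi(Z-w_2)$, shows that $P_1,P_2$ are the sides of $z$. Thus $Z'$ is even and $\Phi(Z')=\Phi$, so $Z'=Z$.

(b) Take a counterexample with $|Z|$ minimum. Then $|Z|=1$ or (a) applies. Replacing $z$ by $Z$ gives a forbidden subgraph of $G$. ∎

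## 2. Flat components

Throughout this section, $G\in\mathcal A$, $\tau$ is a vertex, $S=N(\tau)$, and $W$ is a component of $G-N[\tau]$. For $Z\subset W$, let $N_S(Z)$ be the set of vertices of $S$ with a neighbor in $Z$. Since $G$ has no odd hole:

**(E)** Every path with ends in $S$ and nonempty interior in $W$ is even.

We call $W$ *flat* if the following holds. Whenever $Z\subset W$ is connected, and $a,b\in S$ are adjacent vertices having exactly one neighbor each in $Z$, these two neighbors being distinct, we have $N_S(Z)\subset N[a]\cup N[b]$.

**Lemma 2.1.** *If $W$ is not flat, then $G$ has an even prism with one triangle containing $\tau$ and the other meeting $W$.*

*Proof.* Let $Z,a,b$ violate the definition, with $c\in N_S(Z)\setminus(N[a]\cup N[b])$. Let $L$ be a path in $Z$ between the neighbors of $a$ and $b$. Take a shortest path in $Z\cup\{c\}$ from $c$ to a vertex $x$ with a neighbor in $L$. Together with $L$ and the triangle $\tau ab$, it gives a pyramid unless $x$ has exactly two neighbors in $L$ and these are adjacent. In that case we obtain the required prism. ∎

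**Proposition 2.2.** *If $W$ is flat, then $N_S(Z)$ is admissible for every connected $Z\subset W$.*

*Proof.* Suppose a marker $z$ for $N_S(Z)$ lies in a forbidden graph $\Phi$. By (F2), $\tau\notin\Phi$. Say that a component $D$ of $\Phi\cap W$ *touches* $Z$ if $Z\cup D$ is connected. In that case let $z^*$ denote a marker for $N_S(Z\cup D)$.

*Step 1: $\Phi$ is never an odd hole.* Choose a counterexample with $\Phi$ shortest. Let $s,s'$ be the neighbors of $z$ in $\Phi$. We may assume that $sZs'$ is a path. By Lemma 1.6(b), some component $D$ touches $Z$. Write $\Phi=z\,s\cdots d\,D\,d'\cdots s'$. By (E), we may assume that $s\cdots d$ is odd. If it is not an edge, it forms a shorter odd hole with $z^*$. If it is an edge, then $Z\cup D$, the edge $sd$ and the vertex $s'$ contradict flatness.

*Step 2: the general case.* Choose a counterexample with $|Z|$ minimum. By Proposition 1.3 applied to $Z\cup\{\tau\}$, we have $|Z|\ge2$. By Step 1 and Lemma 1.6(a), $\Phi$ is an odd prism and $Z$ is a path as described there. Say $z\in R_1$.

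By Lemma 1.2, each triangle has two vertices in $S$, so each component of $\Phi\cap W$ lies in one path $R_j$. If only components inside $R_1$ touch $Z$, then rerouting $R_1$ through $Z\cup(R_1-z)$ gives an odd prism in $G$. So assume that $D\subset R_2$ touches $Z$.

By (E), contracting $D$ to a vertex $z'$ leaves an odd prism, and $z'$ is nonadjacent to $z$. Identifying $z$ with $z'$ gives an induced subgraph of $G+z^*$, which has no odd hole by Step 1. In the contracted prism, let $\alpha,\beta$ be the distances along $R_1$ from $z$ to $a_1,b_1$. Define $\alpha',\beta'$ similarly for $z'$ and $R_2$. Both $\alpha+\beta$ and $\alpha'+\beta'$ are odd.

Suppose at most one of these four numbers is zero, say $\alpha,\beta,\beta'\geq1$. Flatness, applied to $Z\cup D$ and $b_1b_2$, excludes $\beta=\beta'=1$. Hence the cycle $z^*\cdots b_1b_2\cdots z^*$ shows that $\beta+\beta'$ is odd. The induced cycle $z^*\cdots b_1b_3R_3a_3a_2\cdots z^*$, where $a_2=z^*$ if $\alpha'=0$, shows that $\beta+\alpha'$ is odd. Then $\alpha'+\beta'$ is even, a contradiction.

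By symmetry, the remaining case is $z=a_1$ and $z'=b_2$. Since $z^*$ and $R_3$ do not form an odd hole, $R_3$ is an edge. Flatness applied to this edge gives $\beta=\alpha'=1$. Let $w$ be the end of $Z$ adjacent to $a_2,a_3$, and let $d$ be the end of $D$ adjacent to $a_2$.

Let $L$ be any path from $w$ to $b_2$ in $Z\cup D$. It is odd, because $a_3Lb_3$ is an induced cycle. By (E), the last neighbor of $a_2$ on $L$ is at even distance from $b_2$. So it is $d$, at odd distance from $w$. As there is no odd hole, $w$ is adjacent to $d$. We may therefore choose $L\subset D\cup\{w\}$. Then $a_3Lb_1$ is an odd path, contradicting (E). ∎

Next we contract color classes to a clique, as is done in precoloring extension (see [4]).

**Proposition 2.3.** *Let $\sigma_1,\dots,\sigma_k$ be disjoint, possibly empty, stable subsets of $S$. Form $\widetilde G$ from $G[W]$ by adding a clique with vertices $\sigma_1,\dots,\sigma_k$, where $\sigma_j$ is adjacent to the vertices of $W$ having a neighbor in $\sigma_j$. If no odd hole of $\widetilde G$ contains two of the $\sigma_j$, then $\widetilde G\in\mathcal A$.*

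*Proof.* Call the $\sigma_j$ *classes*. By (E), adjacent vertices of $W$ have nested neighborhoods in each class. Thus a clique of $W$ complete to a class in $\widetilde G$ has a common neighbor in that class. Moreover:

$(*)$ If $s,s'\in S$ are adjacent, respectively, only to the first and only to the last vertex of an odd path in $W$, then $s$ and $s'$ are adjacent.

Suppose $\Phi\subset\widetilde G$ is forbidden.

*Case 1: $\Phi$ is a hole or prism containing exactly one class $\sigma$.* Choose $s,s'\in\sigma$ complete to its two sides. By Lemma 1.5, they have no other neighbors in $\Phi-\sigma$. Replacing $\sigma$ by $s\tau s'$ gives a forbidden subgraph of $G$.

*Case 2: $\Phi$ is a prism containing at least two classes.* Each class in $\Phi$ has a side contained in $W$. Choose a representative of the class complete to that side. By $(*)$, the representatives are pairwise adjacent. They give an odd prism in $G$, except possibly when the classes are $a_1,a_2$ and $a_3\in W$, up to symmetry.

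In that case choose the representatives $s_1,s_2$ adjacent to $a_3$ whenever possible. If both are adjacent to $a_3$, we get an odd prism. If exactly one is, we get an odd hole. If neither is, take a neighbor $s$ of $a_3$ in the class $a_1$. Its only neighbor in $\Phi\cap W$ is $a_3$. It is nonadjacent to $s_2$, since otherwise $R_2,R_3$ give an odd hole. Now $\tau s_1s_2$ and $b_1b_2b_3$ are the triangles of an odd prism, with third path $\tau sR_3$.

*Case 3: $\Phi$ is an antihole $v_1\cdots v_m$ with $m\geq7$*, where consecutive vertices are nonadjacent. Neither this case nor Case 2 uses the hypothesis on odd holes. So take $m$ minimum over all choices of classes.

Suppose that every class in $\Phi$ has a representative complete to its neighbors in $\Phi\cap W$. Any two classes can be numbered $v_1,v_j$ with $j\leq m-3$. Their representatives are adjacent by $(*)$ applied to the edge $v_{j+1}v_m$. This gives an antihole in $G$.

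Hence some class $\sigma=v_1$ has no representative complete to $U=N_\Phi(\sigma)\cap W$. We claim that some $s\in\sigma$ misses exactly one vertex of $U$. Choose $v_p\in U$ with $N(v_p)\cap\sigma$ minimal, and take $s_0$ in this set. By nestedness, $s_0$ misses at most $v_{p-1}$ and $v_{p+1}$ in $U$. If it misses both, take a common neighbor $s\in\sigma$ of these two. Every other vertex of $U-v_p$ is adjacent to $s_0$ and to one of $v_{p\pm1}$, and hence to $s$. This proves the claim.

Let $s$ miss $v_j\in U$. Reversing the numbering if necessary, assume $j\geq5$. Shrinking $\sigma$ to $\{s\}$ gives an antihole $sv_2\cdots v_j$. By minimality and Case 2, $j=5$. If $v_3,v_4\in W$, this is a $5$-hole of $G$. Otherwise exactly one of them is a class. Choose a representative of it adjacent to $v_m$ and to its neighbor in $\{v_2,v_5\}$. This representative is adjacent to $s$, by $(*)$ applied to the edge from $v_m$ to the other of $v_3,v_4$. Again $G$ has a $5$-hole. ∎

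**Lemma 2.4.** *Suppose $S=T\cup C$ with $T$ complete to $C$. For $X\subset W$, obtain $G^X$ by making $T\cup X$ complete to $C\cup(W\setminus X)$. Then $G^X\in\mathcal A$.*

*Proof.* A forbidden subgraph $\Phi$ contains a new edge, which by symmetry has an end $w\in X$. By (F4), $\Phi\cap(T\cup X)=\{w\}$. If $\Phi$ met $W\setminus X$, then (F4) would also give $\deg_\Phi w=1$. Hence $\Phi\cap W=\{w\}$ and $N_\Phi(w)=\Phi\cap S$. By (F2), $\tau\notin\Phi$, and replacing $w$ by $\tau$ gives a forbidden subgraph of $G$. ∎

## 3. A decomposition theorem

In this section we show that the absence of a suitable flat component forces a second way of adding edges. We describe that operation first.

**Lemma 3.1.** *Let $G\in\mathcal A$, and partition $V(G)$ into $A,B,Y,A',B',Y',D$, with $A,B,A',B'$ nonempty. Assume:*

- **(S1)** *$A\cup Y$ is complete to $A'\cup Y'$, $B\cup Y$ is complete to $B'\cup Y'$, and $A\cup A'$ is anticomplete to $B\cup B'$.*
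- **(S2)** *No component of $D$ has neighbors in both $A$ and $B'$, or in both $B$ and $A'$.*
- **(S3)** *Every vertex of $A\cup B$ is an end of an even path from $A$ to $B$ with interior in $D$, and likewise for $A',B'$.*
- **(S4)** *$Y$ is admissible.*

*Put $P=A\cup Y$ and $Q=B\cup Y$. Obtain $G_1$ by making $B$ complete to $A'$, obtain $G_2$ by making $A$ complete to $B'$, and obtain $G_{12}$ by doing both. Then $\{P,Q,P\cup Q\}$ is admissible in each of $G,G_1,G_2,G_{12}$.*

*Proof.* Put $N=P\cup Q$ and $N'=A'\cup B'\cup Y'$.

*Step 1: no forbidden graph $\Phi$ in $G+z$, where $z$ is a marker for $N$, meets $A\cup B$.* This step uses only (S1)–(S3), so it also holds for $N'$ and $A'\cup B'$. Suppose such a $\Phi$ exists. By (F2) it avoids $Y'$. Put $F=\Phi-N[z]$.

Suppose first that $F$ lies in a component $E$ of $D$, and that $\Phi$ meets $A$, say. Then $E$ has a neighbor in $A$ and none in $B'$.

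- If $E$ has no neighbor in $A'$, take a path from $A'$ to $B'$ as in (S3). By Lemma 1.5 applied to its ends, $\Phi$ is a hole or prism, and the sides of $z$ are $\Phi\cap A$ and $\Phi\cap B$. Replacing $z$ by this path gives a forbidden subgraph of $G$.
- If $E$ has a neighbor $a'\in A'$, then $E$ is anticomplete to $B$, so $\Phi\cap B=\emptyset$. Let $Z$ consist of $B$, the interiors of the paths from $A$ to $B$ in (S3), and one vertex of $B'$. Then $Z$ is connected and anticomplete to $F\cup\{a'\}$, while $a'$ is complete to $N_\Phi(z)$. This contradicts Lemma 1.6(b).

So $F$ meets $A'$, say. By (F2), $\Phi$ meets $B$. Since $F$ is connected, (S2) shows that it meets $B'$, and then $\Phi$ meets $A$ as well.

Suppose $\Phi$ meets a component $E$ of $D$ with a neighbor in $A$. By connectivity of $F$, the set $E$ has a neighbor in $A'$, and hence none in $B$. Then the complete pair $\Phi\cap P$, $(\Phi\cap A')\cup\{z\}$ contradicts (F3). Thus there is no such component, and $|\Phi\cap P|=1$ by (F4). The same holds for $B$ and $Q$. Replacing $z$ and its two neighbors by a path from $A$ to $B$ as in (S3) gives a forbidden subgraph of $G$.

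*Step 2: adding the markers.* By Step 1 and (S4), $N$ is admissible. Apply Proposition 1.3 to its marker and a vertex of $A'$, and then to its marker and a vertex of $B'$. This shows that $\{P,Q,N\}$ is admissible. Putting the three markers in $D$ preserves (S1)–(S3). It remains to deduce $G_1,G_2,G_{12}\in\mathcal A$ from (S1)–(S3).

*Step 3: adding the edges.* By symmetry, suppose a forbidden graph $\Phi$ contains a new edge $ab'$, with $a\in A$ and $b'\in B'$. Now $N$ is complete to $B'\cup Y'$, and $P$ is complete to $N'$.

Suppose $\Phi$ meets a component $E$ of $D$ with a neighbor in $A$. Apply (F3) to the first of these complete pairs if $E$ has a neighbor in $B$, and to the second otherwise. Then apply (F4) to $b'$. We obtain $\Phi\subset E\cup N\cup\{b'\}$. So $b'$ acts as a marker for $N$, contrary to Step 1.

Otherwise (F4) gives $\Phi\cap P=\{a\}$ and $N_\Phi(a)=\Phi\cap N'$. If $\Phi\cap B=\emptyset$, then $a$ acts as a marker for $N'$, contrary to Step 1. So let $b\in\Phi\cap B$. By (F2), $b$ misses some $a'\in\Phi\cap A'$, and therefore we are in $G_2$. The connected graph $\Phi-N[a]$ lies in the union of $B$ and the components of $D$ with neighbors in $B$. Hence $a'$ has no neighbor in it, a contradiction. ∎

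A *hyperprism* $H$ consists of three disjoint nonempty *strips* $H_j=A_j\sqcup D_j\sqcup B_j$ with the following properties.

- For $j\ne l$, the set $A_j$ is complete to $A_l$, the set $B_j$ is complete to $B_l$, and there are no other edges between $H_j$ and $H_l$.
- Every vertex of $H_j$ lies on a *rung*, that is, a path from $A_j$ to $B_j$ with interior in $D_j$. All rungs are even.

Put $A^*=\bigcup A_j$ and $B^*=\bigcup B_j$. These sets are anticomplete. An *instance* is a prism formed by one rung from each strip. A subset of $H$ is *local* if it lies in one strip, in $A^*$, or in $B^*$. The *attachments* of a set outside $H$ are its neighbors in $H$. A vertex outside $H$ is *major* if it is complete to at least two of the $A_j$ and at least two of the $B_j$. These terms apply in particular to an even prism.

**Proposition 3.2** ([2, 10.1]). *Consider an even prism in $G\in\mathcal A$. Let $F$ be a connected set outside it, with no major vertex and with nonlocal attachments. Then $F$ contains a path $f_1\cdots f_n$ such that, up to symmetry, one of the following holds.*

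(i) *$n\ge2$, and for some $J\subset\{1,2,3\}$ with $|J|\geq2$, the edges to the prism are exactly $f_1a_j$ and $f_nb_j$ for $j\in J$.*

(ii) *$f_1$ is adjacent to $a_2,a_3$, the vertex $f_n$ has neighbors in $R_1-a_1$, and there are no other edges to the prism except at $a_1$.*

The statement in [2] concerns all Berge graphs and has one more outcome, an induced line graph of a bipartite subdivision of $K_4$. That outcome cannot occur in $\mathcal A$. Indeed, two branch vertices lie on the same side, and three internally disjoint paths between them give an odd prism.

The next lemma adapts the proof of [2, 10.6] to the presence of major vertices. An *extension* of $H$ is a hyperprism with strictly larger vertex set whose sets $A^*,B^*$ contain those of $H$.

**Lemma 3.3.** *Let $H$ be a hyperprism in $G\in\mathcal A$ with no extension, and let $M$ be its set of major vertices. Every connected set $F\subset G-(H\cup M)$ has local attachments.*

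*Proof.* Let $F$ be a minimal counterexample, with attachment set $X$. Call a rung *full* if both its ends are in $X$, and *empty* if it avoids $X$. We first show that $F$ is a path $f_1\cdots f_n$, that only $f_1$ has neighbors in $A^*$ and only $f_n$ in $B^*$, and that one of the following holds.

- (α) $n$ is odd, every rung is full or empty, and each kind occurs in at least two strips.
- (β) $n$ is even, every rung meets $X$ exactly in its $A^*$-end or exactly in its $B^*$-end, and each kind occurs in at least two strips.

Suppose some $m\in F$ is major for an instance, so that $F=\{m\}$. In any instance where $m$ has neighbors in both triangles, it is major or has local attachments, since outcome (ii) would give an odd hole. As $m\notin M$, there are instances $(R_1,R_2,R_3)$ and $(R_1',R_2,R_3)$ such that $m$ is major only for the first. Up to symmetry, $R_1,R_2$ are then full and $R_1',R_3$ are empty. Every rung forms an instance with a full rung and an empty rung, so it is itself full or empty. This gives (α).

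Now assume that no vertex of $F$ is major for an instance. By minimality, $F$ is the path of Proposition 3.2 for every instance on which $X$ is nonlocal, and such instances exist.

Suppose $X$ meets $D_1$, or $X\cap B^*\subset B_1$. Up to symmetry, we get outcome (ii) for an instance in which $R_1$ contains a vertex of $X\cap D_1$, or of $X\cap B_1$, respectively. Replacing $R_2$ or $R_3$ by another rung forces the same outcome with the same $f_1$. Thus $f_1$ is complete to $A_2\cup A_3$, and there are no other edges from $F$ to $H_2\cup H_3$. Adding $f_1$ to $A_1$ and the rest of $F$ to $D_1$ extends $H$.

By symmetry, therefore, $X\subset A^*\cup B^*$, and each of $X\cap A^*$, $X\cap B^*$ meets at least two strips. By Proposition 3.2, we may assume that $f_1$ has neighbors in two of the $A_j$. Minimality shows that only $f_n$ has neighbors in $B^*$, and then that only $f_1$ has neighbors in $A^*$.

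If $n$ is odd, a rung with exactly one end in $X$ would form an odd hole with $F$ and an attachment in another strip. So every rung is full or empty. If all empty rungs lay in one strip, then $n\ge3$ since $F\cap M=\emptyset$, and $F$ could be added to that strip as a rung. Thus (α) holds. If $n$ is even, a full rung forms an odd hole with $F$, and an empty rung does so with $F$ and two attachments in other strips. Thus (β) holds.

Let $H'$ be the union of the rungs whose $A^*$-end is in $X$, and let $H''$ be the union of the others. The kind of a rung is determined by either end. Take rungs $R'\subset H'$ and $R''\subset H''$ of the two kinds in the same strip, with ends $a',b'$ and $a'',b''$. No rung joins $a'$ to $b''$ or $a''$ to $b'$. Hence $R',R''$ are disjoint, and the only possible edges between them are $a'a''$ and $b'b''$.

Both edges are present. Indeed, take $y\in A^*\setminus X$ and $x\in B^*\cap X$ outside this strip. If $a'a''$ were absent, then $f_1a'yR''xf_n$ in case (α), or $f_1a'yR''f_n$ in case (β), would close an odd hole with $F$. The argument for $b'b''$ is symmetric.

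For a suitable $j$, we now obtain an extension. Its strips are $H'\cup F$, $H''\cap H_j$, $H''\setminus H_j$ in case (α). They are $H''\cup F$, $H'\cap H_j$, $H'\setminus H_j$ in case (β), where $f_1$ is added to $A^*$. This is a contradiction. ∎

A *barrier* is a set $S$, not a clique, having two distinct anticomponents $T_1,T_2$ such that no vertex outside $S$ is complete to $T_1$ or to $T_2$. A component of $G-S$ is a *piece*.

In a graph of $\mathcal A$, every barrier is admissible. Indeed, by (F1) and (F2), a forbidden graph through its marker would meet only one anticomponent of $S$, say not $T_1$. This contradicts the admissibility of $\Gamma(T_1)=S\setminus T_1$. We call a piece *flat* if it is flat after a marker $\tau$ for $S$ is added.

**Theorem 3.4.** *Let $G\in\mathcal A$ be anticonnected and not a disjoint union of cliques. Then one of the following holds.*

(a) *$G$ has a flat piece.*

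(b) *There are sets $P,Q$, with $P\setminus Q$ anticomplete to $Q\setminus P$, and graphs $G_1,G_2$, each obtained from $G$ by adding at least one edge and none inside $P\cup Q$, with these properties:*

- *$\{P,Q,P\cup Q\}$ is admissible in $G$, $G_1$, $G_2$ and $G_{12}=G_1\cup G_2$;*
- *every clique of $G_{12}$ is a clique of $G_1$ or of $G_2$;*
- *for every $U\subset V(G)$, we have $\omega_{G_1}(U)=\omega_G(U)$ if $\omega(U\cap Q)\le\omega(U\cap P)$, and $\omega_{G_2}(U)=\omega_G(U)$ if $\omega(U\cap P)\le\omega(U\cap Q)$.*

*Proof.* As in [7], choose a maximal anticonnected set $T\neq\emptyset$ such that $\Gamma(T)$ is not a clique. By maximality, $T\cup\Gamma(T)$ is a barrier. It is not $V(G)$, since $G$ is anticonnected. So pieces exist.

Let $W$ be an inclusion-minimal piece, with barrier $S$, and let $G^+=G+\tau$, where $\tau$ is a marker for $S$. Suppose $W$ is not flat. By Lemma 2.1, $G^+$ has a hyperprism $H$ with no extension such that $\tau\in A_3$ and $B^*$ meets $W$. Since $B^*$ is connected and anticomplete to $\tau$, we have $B^*\subset W$. Let $M$ be the set of major vertices. Lemma 3.3 gives:

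**(L)** For each component $E$ of $G^+-(A^*\cup B^*\cup M)$, the vertices of $H$ lying in $E$ or having a neighbor in $E$ form a local set.

Let $Y$ be an anticomponent of $M$. Say that $Y$ *misses* a set if it is not complete to it.

*Claim 1. $Y$ misses at most one $A_j$ and at most one $B_j$.*

Otherwise take a shortest path in the complement of $Y$ whose ends miss different $A_j$ or different $B_j$. Say its ends miss $a_1\in A_1$ and $a_2\in A_2$. By minimality, its interior is complete to $A^*$, and some $b\in B^*$ is complete to the whole path. Adding $a_1,b,a_2$ gives an antihole.

*Claim 2. If $Y$ misses $B_j$, then it misses $A_j$.*

Suppose not. Let $X$ be a component of $G-(Y\cup\Gamma(Y))$ meeting $B_j$. Note that $M\subset Y\cup\Gamma(Y)$. By Claim 1, some anticomponent of $\Gamma(Y)$ contains $B^*\setminus B_j$ and a vertex of $A_1\cup A_2$. By Lemma 3.3, every vertex complete to this anticomponent is major. Hence $Y\cup\Gamma(Y)$ is a barrier of $G$, and $X$ is a piece. As $X$ avoids $B^*\setminus B_j$, minimality of $W$ shows that $X\not\subset W$. Thus $X$ meets $S$.

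Take a shortest path $p_0\cdots p_n$ in $X$ from $B_j$ to $A^*\cup S$. If $p_n\in A^*$, then (L) gives $p_n\in A_j\subset\Gamma(Y)$, which is impossible. So $p_n\in S\setminus A^*$, and (L) gives $j=3$. The path $p_0\cdots p_n\tau$ is even, since it forms an induced cycle with a rung of $H_1$. Extending it by a vertex of $B_1$ contradicts Proposition 1.1 for $Y$. This proves Claim 2.

Let $Y_1$ be the union of the anticomponents of $M$ that miss $A_1\cup B_1$. By the claims, $Y_1$ is complete to $A_2\cup A_3\cup B_2\cup B_3$. We apply Lemma 3.1 to $G^+$ with
$$(A,B,Y)=(A_1,B_1,Y_1),\qquad (A',B',Y')=(A_2\cup A_3,\ B_2\cup B_3,\ M\setminus Y_1).$$
Conditions (S1) and (S3) are clear, and (S2) follows from (L). For $a_2\in A_2$ and $b_3\in B_3$, we have $Y_1\subset\Gamma(\{a_2,b_3\})\subset M$. So (S4) follows from Proposition 1.3 and Lemma 1.4.

Delete $\tau$ from the resulting graphs. The first property in (b) is given by Lemma 3.1. The second holds because $A$ is anticomplete to $B$. For the third, a clique of $G_1$ containing a new edge lies in $Q\cup A'\cup Y'$, by (S1) and (S2), whereas $P$ is complete to $A'\cup Y'$ in $G$. The argument for $G_2$ is symmetric. ∎

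## 4. Bar complexes of graphs

In this section we express Koszulness in terms of partitions of vertex sets, following the approach to semigroup rings in [13], and prove the comparison results that we need.

A *block* of $G$ is a pair $(U,j)$ with $U\subset V(G)$ and $j\geq\omega(U)$. Given a family $\mathcal N$ of vertex sets, put $h(U)=(\omega(U\cap N))_{N\in\mathcal N}$. Let $R(G,\mathcal N)$ be the commutative algebra whose basis is the set of blocks, with
$$(U,j)(U',j')=(U\cup U',j+j')$$
if $U\cap U'=\emptyset$ and $h(U\cup U')=h(U)+h(U')$, and with product zero otherwise. It is graded by $(U,h,j)$, and we call $j$ the *degree*. We only consider multidegrees that are squarefree in the vertices.

Write $H_r(R)=\operatorname{Tor}^R_r(K,K)$. It is computed by the bar complex, whose basis consists of words of $r$ basis elements of positive degree. We say that $R$ is *linear below $k$* if $H_r(R)$ vanishes in degree $j$ whenever $r<j<k$.

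Let $C(G,k)$ be the component of the bar complex of $R(G,\emptyset)$ in multidegree $(V(G),k)$, and let $H_r(G,k)$ be its homology. The *type* of a word $(U_1,j_1)|\cdots|(U_r,j_r)$ is $\sum_l h(U_l)$. The differential does not increase any coordinate of the type, so words of type at most $h$ span a subcomplex $C^h(G,k)$. When $C(G,k)$ is filtered by type, its *layer* of type $h$ is the component $(V(G),h,k)$ of the bar complex of $R(G,\mathcal N)$.

**Lemma 4.1.** *If $H_r(G,k)=0$ for all $G\in\mathcal A$ and $r<k$, then $K[G]$ is Koszul for all $G\in\mathcal A$.*

*Proof.* Given $x\in\mathbb N^{V(G)}$, replace each vertex $v$ by a clique of $x_v$ twins, obtaining $G_x\in\mathcal A$. By perfection, $t^xs^k\in K[G]$ if and only if $\omega(G_x)\le k$. Forgetting the names of twins maps $C(G_x,k)$ onto the bar complex of $K[G]$ in multidegree $(x,k)$. This map has a section: name the copies of each vertex in increasing order along a word. Both maps are chain maps. ∎

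The next lemma follows from the Mayer–Vietoris sequence by induction on the number of subcomplexes.

**Lemma 4.2.** *Let $C_1,\dots,C_n$ be subcomplexes spanned by subsets of one basis. Suppose every intersection of one or more of them has $H_r=0$ for $r<i$. Then $H_r(\sum C_j)=0$ for $r<i$, and $\bigoplus H_i(C_j)\to H_i(\sum C_j)$ is surjective.*

We also use a standard observation. For a module $M$ over a commutative graded algebra $R$, the complex $K\otimes^{\mathbf L}_RM$ is quasi-isomorphic to its homology, with trivial $R$-action. Hence, for a subalgebra $R'$ and a complex $L$ of $R'$-modules,
$$H\big((K\otimes^{\mathbf L}_RM)\otimes^{\mathbf L}_{R'}L\big)\cong\operatorname{Tor}^R(K,M)\otimes H(K\otimes^{\mathbf L}_{R'}L).\tag{1}$$

A *cut* of $\mathcal N$ is a pair $(P,Q)$ with $P,Q,P\cup Q\in\mathcal N$ and $P\setminus Q$ anticomplete to $Q\setminus P$. The *sign* of a block for this cut is the sign of $h_P-h_Q$. Since $h_{P\cup Q}=\max(h_P,h_Q)$ on blocks, blocks of opposite signs have product zero.

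A word is *mixed* if it contains blocks of opposite signs for some cut. Each layer is the direct sum of its mixed and unmixed parts. The unmixed part of type $h$ is a component of the bar complex of the subalgebra $R_h(G,\mathcal N)$ spanned by the blocks whose sign, for every cut, is zero or that of $h_P-h_Q$. This subalgebra is a retract of $R(G,\mathcal N)$.

**Lemma 4.3.** *If $R=R(G,\mathcal N)$ is linear below $k$, then the mixed part of every layer of $C(G,k)$ has $H_r=0$ for $r<k$.*

*Proof.* The bar complex splits according to which nonzero signs occur for each cut, so it suffices to treat one cut. Let $R_0$ and $R_+$ be spanned by the blocks of zero and of nonnegative sign. Let $L$ be the complex of words beginning with a negative block. Multiplication into the first block makes $L$ a complex of $R_+$-modules, and this action factors through $R_0$.

The words containing a negative block form the complex $K\otimes^{\mathbf L}_{R_+}L$. By (1), its homology is
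$$\operatorname{Tor}^{R_+}(K,R_0)\otimes H(K\otimes^{\mathbf L}_{R_0}L).$$
The second factor is a summand of $H(R)$. So is the first, because (1) gives $H(R_+)\cong\operatorname{Tor}^{R_+}(K,R_0)\otimes H(R_0)$.

On mixed words whose first nonzero sign is positive, both factors have positive degree, and hence degree less than $k$. Their homology therefore lies in homological degree $k$. The other mixed words are treated symmetrically. ∎

For the rest of the section, fix $k$ and assume:

**(H$_k$)** $H_r(G,j)=0$ for all $G\in\mathcal A$ and all $r<j<k$.

Let $W\subset V(G)$ and $G_0=G-W$. For a nonempty clique $Q\subset W$, put $N_Q=\Gamma(Q)\setminus W$. Given a $k$-coloring $\gamma$ of $G_0$, with empty classes allowed, form $G_\gamma$ from $G[W]$ by adding its $k$ classes as a clique, as in Proposition 2.3.

**Proposition 4.4.** *Let $i<k$, and let $\mathcal N$ be a family of subsets of $V(G_0)$ containing all $N_Q$. Let $B\subset R(G_0,\mathcal N)$ be a subalgebra that is linear below $k$ and is generated by blocks of degree one, including $(\emptyset,1)$. Let $B^W\subset R(G,\mathcal N)$ be spanned by the blocks whose restrictions to $G_0$ lie in $B$.*

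*Fix $h$ with $h_{N_Q}+|Q|\le k$ for all $Q$. Suppose that, for every $k$-coloring $\gamma$ of type $h$ with classes in $B$:*

- *$G_\gamma\in\mathcal A$, and $H_r(G_\gamma,k)=0$ for $r\le i$;*
- *a class is complete to a clique $Q\subset W$ in $G_\gamma$ only if it meets $N_Q$.*

*Then forgetting $W$ induces a map*
$$H_r(B^W)_{(V(G),h,k)}\longrightarrow H_r(B)_{(V(G_0),h,k)}$$
*that is bijective for $r\le i$ and surjective for $r=i+1$.*

*Proof.* *Step 1: grouping colors.* Fix such a $\gamma$, and let $\Sigma$ be its clique of classes. By the hypotheses, $\omega(G_\gamma)=k$. For a set partition $\pi$ of $\Sigma$, let $E_\pi\subset R(G_\gamma,\emptyset)$ be spanned by the blocks $(Y\cup I,|I|)$, where $Y\subset W$ and $I$ is a union of parts. We claim that, if $I$ has $n$ parts, then
$$H_r(E_\pi)_{Y\cup I}=0\quad\text{for } r<n,\ \text{ provided that } I\neq\Sigma\text{ or }r\le i.\tag{2}$$

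For the partition into singletons, this follows from (H$_k$) and the hypothesis. Suppose $\pi'$ arises from $\pi$ by merging parts $y,y'$. Only multidegrees containing both need attention. Let $R\subset E_\pi$ be spanned by the blocks containing neither part. Let $M,M'$ be the $R$-modules spanned by the blocks containing only $y$, or only $y'$, of these two.

The quotient of the bar complex of $E_\pi$ by that of $E_{\pi'}$ has two summands, according to the order of $y$ and $y'$. By (1), each has homology
$$\operatorname{Tor}^R(K,M)\otimes\operatorname{Tor}^R(K,M')\otimes H(R),$$
shifted by two. Also, $\operatorname{Tor}^R(K,M)\otimes H(R)$, shifted by one, is $H(E_\pi)$ in the multidegrees containing $y$ but not $y'$. The same holds for $M'$. By (2) for $\pi$, the quotient therefore has homology only in homological degree $n$, the number of $\pi$-parts. Thus $H_r(E_{\pi'})$ injects into $H_r(E_\pi)$ for $r<n-1$. This proves (2).

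*Step 2: resolving $B$.* Let $\widetilde B\to B$ be the multigraded minimal model, a free graded-commutative differential graded algebra quasi-isomorphic to $B$. A variable of homological degree $p$ gives a nonzero class in $H_{p+1}(B)$ of the same multidegree [1, §§7.1–7.2]. Hence variables of squarefree multidegree and degree $j<k$ have homological degree $j-1$. The only variable with empty vertex set is $x_\emptyset=(\emptyset,1)$. The multidegree of every variable is a sum of multidegrees of generators of $B$.

Let $\widetilde B^W$ be spanned by pairs $(\nu,Y)$, where $\nu$ is a monomial of multidegree $(U,h',j)$, and $Y\subset W$ satisfies $|Q|+h'_{N_Q}\le j$ for every nonempty clique $Q\subset Y$. Multiply pairs by multiplying the monomials and taking the disjoint union of the sets, with product zero if the sets meet. This is well defined because $h'_{N_Q}\le j$, and $h'_{N_Q}\le h'_{N_{Q'}}$ for $Q'\subset Q$. With the differential of $\widetilde B$, this algebra is quasi-isomorphic to $B^W$, multidegree by multidegree.

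It suffices to show that the forgetful map between the bar complexes of $\widetilde B^W$ and $\widetilde B$ is surjective in our multidegree, and that its kernel has no homology in total degrees at most $i$.

*Step 3: comparison.* First keep only the bar differential. Both complexes split according to the product $\mu$ of the monomials in a word. Say $\mu$ is a product of $n$ variables. Decomposing their multidegrees gives a coloring $\gamma$ as above and a partition $\pi$ with $n$ parts.

Give distinct names to the copies of $x_\emptyset$. Up to signs of basis elements, the two summands indexed by $\mu$ become the bar complex of $E_\pi$ in multidegree $W\cup\Sigma$ and the complex of ordered partitions of the $n$ parts. The forgetful map between these is split surjective, since a $k$-coloring of the perfect graph $G_\gamma$ gives a section. Removing the names passes to a retract of this map, as in Lemma 4.1.

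If $n=1$, the kernel is zero. If $n\ge2$, then $\mu$ has homological degree $k-n$, so words of length $s$ have total degree $s+k-n$. If this is at most $i$, then $s\le i$ and $s<n$, and (2) shows that the kernel has no homology there. The spectral sequence of the finite double complex completes the proof. ∎

**Proposition 4.5.** *Assume (H$_k$), and let $\mathcal N$ be admissible in $G\in\mathcal A$.*

(a) *$R(G,\mathcal N)$ is generated in degree one and is linear below $k$.*

(b) *For $h\le(k,\dots,k)$, let $G[h]\in\mathcal A$ be obtained by adding, for each $N\in\mathcal N$, a clique of $k-h_N$ copies of its marker. Then $H_r(C^h(G,k))\cong H_r(G[h],k)$ for $r<k$.*

*Proof.* Given a block $(U,j)$, add to $G[U]$ a clique of $j-\omega(U\cap N)$ copies of each marker. The resulting perfect graph is $j$-colorable, and a $j$-coloring uses exactly $\omega(U\cap N)$ colors on $U\cap N$. This proves generation in degree one.

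For the rest, use induction on $k$. For $j<k$, statement (b) in degree $j$ and (H$_k$) show that every complex $C^h(G[U],j)$ has $H_r=0$ for $r<j$. By Lemma 4.2, the same holds for the layer $C^h/\sum_NC^{h-e_N}$. This proves (a).

For (b), apply Proposition 4.4 to each layer of $C(G[h],k)\to C^h(G,k)$, with $W$ the set of added vertices, $B=R(G,\mathcal N)$ and $i=k-1$. Each $G_\gamma$ is chordal. Its toric ideal therefore has a quadratic Gröbner basis [3, 10], so its ring is Koszul. The clique condition holds because adjacent vertices of $W$ are twins. ∎

## 5. Koszulness for graphs in $\mathcal A$

We now combine Theorem 3.4 with the results of Section 4.

*Proof of Theorem 0.2.* The implication (3) ⇒ (2) is standard, and (2) ⇒ (1) is proved in [10]. For (1) ⇒ (3), by Lemma 4.1 it suffices to show that $H_i(G,k)=0$ for all $G\in\mathcal A$ and $i<k$.

Choose a counterexample with $k$ minimum, then $i$ minimum, then $|V(G)|$ minimum, and finally $|E(G)|$ maximum. In particular (H$_k$) holds. Chordal graphs have Koszul rings, so $G$ is not a disjoint union of cliques.

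Suppose $G$ is the join of nonempty graphs $G'$ and $G''$. Then $K[G]$ is the quotient of $K[G']\otimes K[G'']$ by the regular linear form identifying the two empty stable sets. Hence $H(K[G])$ is a quotient of $H(K[G'])\otimes H(K[G''])$; see [1, §3.3]. In our multidegree both factors have degree less than $k$, which contradicts (H$_k$). Thus $G$ is anticonnected, and Theorem 3.4 applies.

*Case (b) of Theorem 3.4.* Write $C,C_1,C_2,C_{12}$ for the complexes of $G,G_1,G_2,G_{12}$ in degree $k$. Then $C_1,C_2\subset C$ and $C_1\cap C_2=C_{12}$. By the choice of counterexample and Lemma 4.2, $H_i(C_1+C_2)=0$.

Filter by type for $\{P,Q,P\cup Q\}$. Every unmixed word of $C$ lies in $C_1$ or $C_2$. So each layer of $C/(C_1+C_2)$ is the quotient of a mixed part of $C$ by the sum of the corresponding mixed parts of $C_1$ and $C_2$. By Proposition 4.5(a) and Lemma 4.3, the mixed parts of all four complexes have $H_r=0$ for $r<k$. By Lemma 4.2, so does this quotient. Hence $H_i(C)=0$, a contradiction.

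*Case (a) of Theorem 3.4.* Let $W$ be a flat piece with barrier $S$ and marker $\tau$. Write $S=T\cup C$, where $T=T_1$ and $C=S\setminus T_1$. No vertex of $W$ is complete to $T$ or to $C$. Hence each graph $G^X$ of Lemma 2.4, with $\tau$ deleted, has more edges than $G$. Therefore
$$H_i(G^X,k)=0\qquad\text{for all }X\subset W.\tag{3}$$

Let $\mathcal N_0$ consist of $S$, the sets $N_Q$ for nonempty cliques $Q\subset W$, and the sets $N_S(Z)$ for connected $Z\subset W$. This family is admissible. Indeed, we can add its markers to $G+\tau$ one at a time, using Proposition 1.3 for $Q\cup\{\tau\}$ and Proposition 2.2 for $Z$, and $W$ remains a flat component throughout. Put
$$\mathcal N=\{(N\cap T)\cup(N'\cap C):N,N'\in\mathcal N_0\}.$$
By Lemmas 1.4 and 2.4, $\mathcal N$ is admissible in $G$ and in every $G^X$. It contains the sets $N_Q$ and $N_S(Z)$ computed in any of these graphs.

By Proposition 4.5(a), every word of $C(G,k)$ refines to a coloring of the same type. So $C(G,k)$ is the sum of the complexes $C^h(G,k)$, where $h$ ranges over the types of $k$-colorings of $G$. Their intersections are again of the form $C^{h}(G,k)$. By Proposition 4.5(b) and the choice of $i$, all these complexes have $H_r=0$ for $r<i$. By Lemma 4.2, it suffices to show that each map
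$$H_i(C^h(G,k))\longrightarrow H_i(G,k)$$
is zero.

Fix a coloring of type $h$, and let $X$ consist of the vertices of $W$ whose colors appear on $T$. The coloring is proper for $G^X$ as well. Hence every $h'\le h$ satisfies $h'_{N_Q}+|Q|\le k$, both for $G$ and for $G^X$. In view of (3), it is enough to prove that
$$H_i(C^h(G^X,k))\longrightarrow H_i(C^h(G,k))\tag{4}$$
is surjective.

We compare the layers of a type $h'\le h$. Both mixed parts have $H_r=0$ for $r\le i$, by Lemma 4.3. For the unmixed parts, we apply Proposition 4.4 to $G'=G$ and to $G'=G^X$, with the same algebra
$$B=R_{h'}(G-W,\mathcal N).$$
As a retract of $R(G-W,\mathcal N)$, it is generated in degree one and is linear below $k$. Let $\gamma$ be a coloring with classes in $B$. The clique condition of Proposition 4.4 was noted at the start of the proof of Proposition 2.3. We check the other two hypotheses.

First, $G'_\gamma\in\mathcal A$. Suppose an odd hole contained two classes. The rest of the hole would be an even path $Z\subset W$ with distinct ends $w,w'$. The pair $(N_S(Z-w),N_S(Z-w'))$ is a cut, since $G'$ has no odd hole. The two classes would have opposite signs for this cut, which is impossible in $B$. So Proposition 2.3 applies.

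Second, $H_r(G'_\gamma,k)=0$ for $r\le i$. Let $G''$ be obtained from $G'_\gamma$ by deleting the empty classes. Since $G-W$ is not a clique, $G''$ either has fewer vertices than $G$, or has the same number of vertices and more edges. Thus $H_r(G'',k)=0$ for $r\le i$. The empty classes are copies of a marker for the clique $N$ of nonempty classes. Proposition 4.5(b), with $h_N=|N|$, now gives $H_r(G'_\gamma,k)\cong H_r(G'',k)$.

Consequently, for $r\le i$, forgetting $W$ identifies $H_r$ of both unmixed parts with the same component of $H_r(B)$. The inclusion $C^h(G^X,k)\subset C^h(G,k)$ commutes with forgetting $W$. It therefore induces an isomorphism on $H_r$ of every layer for $r\le i$. The quotient complex has $H_i=0$, so (4) is surjective. Hence $H_i(G,k)=0$, the final contradiction. ∎

**Remark 5.1.** The proof does not produce a monomial order. We do not know whether $I_G$ has a quadratic Gröbner basis for every $G\in\mathcal A$.
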